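\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\diam}{\mathit{diam}}
\newcommand{\step}[2]{\par\bigskip\noindent(#1) #2\par\smallskip}

\begin{document}

\title{Sharp bounds for the average degree of graph powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Joining every two vertices at distance at most $k$ in a graph $G$ produces its $k$th power $G^k$. Let $j\ge1$, and let $G$ be connected, with minimum degree at least $d$ and with $n\ge (j+1)(d+1)$ vertices. We prove that the average degree of $G^{3j+1}$ is at least
\[(2j+1)(d+1)-j(j+1)(d+1)^2/n-1,\]
as was suggested by DeVos, McDonald and Scheide, and that the average degree of $G^{3j}$ is at least
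\[\left(2j+\tfrac13\right)(d+1)-\left(j^2+\tfrac j3-\tfrac16\right)(d+1)^2/n-1.\]
In each bound both coefficients are best possible, the leading one even when $n/d$ is arbitrarily large. In particular, for graphs of large diameter the known constants $\frac74$ for $G^3$ and $\frac73$ for $G^4$ rise to $\frac73$ and $3$.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $a(G)$, $\delta(G)$ and $\diam(G)$ for the average degree, the minimum degree and the diameter of a connected graph $G$. The power $G^k$ has the same vertices as $G$, and its edges are the pairs of distinct vertices at distance at most $k$ in $G$. Our subject is how small $a(G^k)$ can be when $G$ has $n$ vertices and $\delta(G)\ge d$.

This question goes back to Hegarty \cite{He}, who was looking for an analogue of the Cauchy--Davenport theorem in regular graphs. Improving on \cite{He} and \cite{Po1}, DeVos and Thomass\'e \cite{DT} showed that $a(G^3)\ge\frac74d$ when $\diam(G)\ge3$. Pokrovskiy \cite{Po2} extended this to higher powers: if $\diam(G)\ge k$, then
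\begin{equation}\label{eq:po}
a(G^k)\ge
\begin{cases}
\left(j+1-\frac1{2(j+1)}\right)d & \text{for } k=3j,\\[1mm]
(j+1)d & \text{for } k=3j+1,\ 3j+2.
\end{cases}
\tag{A}
\end{equation}
DeVos, McDonald and Scheide \cite{DMS} proved that $a(G^4)\ge\frac73d$ when $d\ge2$ and $n\ge\frac83d$. These constants are all sharp, but the examples which show this have diameter close to $k$. A bound which stays sharp for large diameter was obtained in \cite{DMS} for one residue class of exponents: if $G$ is $d$-regular and $\diam(G)>3j+2$, then
\begin{equation}\label{eq:dms}
a(G^{3j+2})\ge(2j+1)(d+1)-j(j+1)(d+1)^2/n-1.
\tag{B}
\end{equation}
The authors of \cite{DMS} raised two possibilities. One is that the bounds for $G^3$ and $G^4$ improve as the diameter grows. The other is that the exponent in (\ref{eq:dms}) can be lowered to $3j+1$, perhaps with a change in the constant term.

We confirm both, with no change in the constant term, by proving sharp bounds for the two remaining residue classes. Throughout, $j$ and $d$ are positive integers.

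\begin{theorem}\label{thm:one}
Every connected graph $G$ with $\delta(G)\ge d$ and $n\ge(j+1)(d+1)$ vertices satisfies
\[a(G^{3j+1})\ge(2j+1)(d+1)-j(j+1)\frac{(d+1)^2}{n}-1.\]
\end{theorem}

\begin{theorem}\label{thm:zero}
Every connected graph $G$ with $\delta(G)\ge d$ and $n\ge(j+1)(d+1)$ vertices satisfies
\[a(G^{3j})\ge\left(2j+\tfrac13\right)(d+1)-\left(j^2+\tfrac j3-\tfrac16\right)\frac{(d+1)^2}{n}-1.\]
\end{theorem}

We prove Theorem \ref{thm:one} in Section 2 and Theorem \ref{thm:zero} in Section 3. Neither proof relies on the results quoted above.

Taking every third vertex of a geodesic (a shortest path) gives disjoint closed neighbourhoods, so
\begin{equation}\label{eq:diam}
n\ge\left(\left\lfloor\tfrac13\diam(G)\right\rfloor+1\right)(d+1)\ge\tfrac13(\diam(G)+1)(d+1).
\tag{C}
\end{equation}
Thus our hypothesis on $n$ holds whenever $\diam(G)\ge3j$, and Theorem \ref{thm:one} contains (\ref{eq:dms}). Both of our bounds increase strictly with $n$, and at $n=(j+1)(d+1)$ they already imply (\ref{eq:po}). Theorem \ref{thm:one} also gives $a(G^4)\ge\frac73d$ for all $n\ge3d$; in the short range $\frac83d\le n<3d$ the bound of \cite{DMS} can be the better one. For large $n/d$ and large $j$, the best leading coefficient available from earlier work for $G^{3j}$ and $G^{3j+1}$ was $2j-1$, which comes from applying (\ref{eq:dms}) to $G^{3j-1}$.

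Our examples are of a type used in \cite{DMS,DT,He,Po2}. The \emph{chain} with sizes $(a_1,\ldots,a_\ell)$ consists of disjoint cliques of these sizes, arranged in a row, with all edges present between consecutive cliques. For $d\ge2$ consider the chain with sizes
\[(d,1,\ \ 1,d-1,1,\ \ 1,d-1,1,\ \ \ldots,\ \ 1,d-1,1,\ \ 1,d).\]
We check in the appendix that for every multiple $n\ge(j+2)(d+1)$ of $d+1$, the $(3j+1)$st power of this chain has exactly one edge more than Theorem \ref{thm:one} guarantees. For Theorem \ref{thm:zero}, the appendix gives arbitrarily long chains for which $a(G^{3j})$ exceeds the bound by just $\frac5{18}(d+1)^2/n$, so the coefficient $2j+\frac13$ is best possible. An example at the start of Section 3 shows that $j^2+\frac j3-\frac16$ cannot be lowered.

By (\ref{eq:diam}), our results can be expressed through the diameter. For the smallest exponents they read as follows.

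\begin{corollary}
If $G$ is connected, $\delta(G)\ge d$ and $\diam(G)=t\ge3$, then
\[a(G^3)\ge\left(\tfrac73-\tfrac{7}{2(t+1)}\right)(d+1)-1
\quad\text{and}\quad
a(G^4)\ge\left(3-\tfrac6{t+1}\right)(d+1)-1.\]
\end{corollary}

For $d$-regular vertex transitive graphs of diameter greater than $k$, the bound $a(G^k)\ge\frac{2k+1}3(d+1)-1$ is derived in \cite{DMS} from a connectivity theorem of Mader and Watkins. Equality holds for a long cycle in which each vertex is replaced by a clique of size $\frac13(d+1)$. Our theorems show that when $k\not\equiv2$ (mod 3), this bound holds asymptotically with no assumption of symmetry or even regularity. For $k\equiv2$ (mod 3), the regular examples of \cite{DMS} have arbitrarily large diameter and satisfy $a(G^k)\le\frac{2k-1}3(d+1)+3$ for every odd $d>1$. So the growth constant is now known for every exponent.

\begin{corollary}
For $k\ge3$, let $c_k$ be the supremum of the numbers $c$ such that $a(G^k)+1\ge c(\delta(G)+1)$ for all connected graphs $G$ of sufficiently large diameter. Then
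\[c_k=\begin{cases}\frac{2k+1}3&\text{if }k\equiv0,1\pmod3,\\[1mm] \frac{2k-1}3&\text{if }k\equiv2\pmod3.\end{cases}\]
The values are the same if only regular graphs are allowed.
\end{corollary}

\section{Proof of Theorem \ref{thm:one}}

From now on $G$ is a connected graph with vertex set $V$, with $|V|=n$ and $\delta(G)\ge d$, and we put $D=d+1$. Distances are always measured in $G$. Let $B_k(v)=\{u\in V:\dist(u,v)\le k\}$, so that $|B_1(v)|\ge D$. We shall estimate
\[s_k(G)=\sum_{v\in V}|B_k(v)|=n\left(a(G^k)+1\right),\]
the number of ordered pairs at distance at most $k$. A \emph{packing} is a set of vertices whose pairwise distances are at least $3$. The balls of radius $1$ around the members of a packing are disjoint.

Finding packings along geodesics is the basic tool in \cite{DMS,DT,Po2}, and it is ours too. The difference is that we rank the vertices by their distance from a fixed set, and look for packings which lie below a given vertex. A pair found in this way is found from only one of its ends, so it may be counted twice. The next two lemmas supply these packings.

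\begin{lemma}\label{lem:near}
Let $i\ge0$, let $Q$ be a geodesic of length at least $3i$, and let $u$ be a vertex with $\dist(u,Q)\le2$. Then $(V(Q)\cup\{u\})\cap B_{3i}(u)$ contains a packing of size $i+1$.
\end{lemma}

\noindent{\it Proof:} For $i=0$ take $\{u\}$. For $i\ge1$, we may pass to a subpath which meets $B_2(u)$ and assume that $Q$ has vertex sequence $y_0,\ldots,y_{3i}$. Let $p$ and $q$ be the least and the greatest index of a vertex of $Q$ in $B_2(u)$. If $q\le2$, then $\{u,y_{q+1},y_{q+4},\ldots,y_{q+3i-2}\}$ is a packing contained in $B_{3i}(u)$. The case $p\ge3i-2$ is symmetric. Otherwise $p\le3i-3$ and $q\ge3$. Then each of $y_0,y_3,\ldots,y_{3i-3}$ is within distance $3i-3$ of $y_p$, and $y_{3i}$ is within distance $3i-3$ of $y_q$. So the packing $\{y_0,y_3,\ldots,y_{3i}\}$ lies in $B_{3i}(u)$.
\quad\quad$\Box$

\begin{lemma}\label{lem:down}
Let $i\ge0$, let $Q$ be a geodesic of length at least $3i$, let $\emptyset\ne C\subseteq V(Q)$, and put $h(v)=\dist(v,C)$. For every vertex $u$ there is a packing $S\subseteq B_{3i}(u)$ of size $i+1$ such that each $w\in S\setminus\{u\}$ lies on $Q$ or satisfies $h(w)\le h(u)-3$.
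\end{lemma}

\noindent{\it Proof:} We use induction on $i$, the case $i=0$ being trivial. By Lemma \ref{lem:near} we may assume that $\dist(u,Q)\ge3$. Then $h(u)\ge3$, so there is a vertex $u'$ with $\dist(u,u')=3$ and $h(u')=h(u)-3$. Induction gives a packing $S'\subseteq B_{3i-3}(u')$ of size $i$, each of whose members $w$ lies on $Q$ or has $h(w)\le h(u)-3$. In either case $\dist(u,w)\ge3$, so $S=S'\cup\{u\}$ is as required.
\quad\quad$\Box$

\bigskip

In our present notation, Theorem \ref{thm:one} takes the following form.

\begin{theorem}
If $k=3j+1$ and $n\ge(j+1)D$, then
\[s_k(G)\ge(2j+1)Dn-j(j+1)D^2.\]
\end{theorem}

\noindent{\it Proof:} Say that a geodesic of length $3j$ \emph{extends} if a vertex can be added at each of its ends to form a geodesic of length $3j+2$. The proof consists of four claims.

\step{1}{If $b\ge(j+1)D$, then $b^2\ge(2j+1)Db-j(j+1)D^2$.}

The difference between the two sides is $(b-jD)(b-(j+1)D)\ge0$.

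\bigskip

Applied with $b=n$, this settles the case in which $G^k$ is complete. So we assume that $\diam(G)>k$.

\step{2}{If every geodesic of length $3j$ extends, then $|B_k(v)|\ge(2j+1)D$ for all $v\in V$.}

Suppose first that $v$ is an end of a geodesic $v=y_0,y_1,\ldots,y_{3j}$. Extending it, we find $y_{-1}$ such that $y_{-1},\ldots,y_{3j-1}$ is a geodesic. Extending this one in turn, and replacing $y_{3j}$ if necessary, we obtain a geodesic $y_{-2},\ldots,y_{3j}$. Now for $a=-2,-3,\ldots,-3j+1$ in succession, extend the geodesic $y_a,\ldots,y_{a+3j}$ and let $y_{a-1}$ be the vertex added next to $y_a$. The result is a walk $y_{-3j},\ldots,y_{3j}$ in which every subwalk of length $3j$ is a geodesic.

Let $a<b$ be multiples of $3$ in $[-3j,3j]$. If $b-a\le3j$, then $\dist(y_a,y_b)=b-a\ge3$. If $3j<b-a<6j$, then
\[\dist(y_a,y_b)\ge\dist(y_a,y_{a+3j})-(b-a-3j)=6j-(b-a)\ge3.\]
Finally, $\dist(y_{-3j},y_{3j})\ge\dist(y_{-2},y_{3j})-(3j-2)=4$. Hence $B_{3j}(v)$ contains a packing of size $2j+1$, and $|B_k(v)|\ge(2j+1)D$.

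Since $\diam(G)>k$, this argument applies to at least one vertex, and so $n\ge(2j+1)D$. Any vertex $v$ to which it does not apply has $B_k(v)=V$. This proves (2).

\bigskip

By (2) we may assume that some geodesic $Q$, with vertex sequence $x_0,\ldots,x_{3j}$, does not extend. Put $h(v)=\dist(v,Q)$ and $K=\{v\in V:h(v)\le1\}$.

\step{3}{$K$ is a clique in $G^k$, and $|K|\ge(j+1)D$.}

Let $u\in B_1(x_a)$ and $v\in B_1(x_b)$ with $a\le b$. Then $\dist(u,v)\le b-a+2$. If this distance exceeded $3j+1$, then $u,x_0,\ldots,x_{3j},v$ would be a geodesic, contrary to the choice of $Q$. The bound on $|K|$ comes from the packing $\{x_0,x_3,\ldots,x_{3j}\}$.

\bigskip

For $v\in V\setminus K$ and $u\in B_k(v)$, define
\[\omega(v,u)=\begin{cases}
2&\text{if $u\in K$ or $h(u)\le h(v)-2$,}\\
1&\text{if $u\notin K$ and $|h(u)-h(v)|\le1$,}\\
0&\text{otherwise.}
\end{cases}\]

\step{4}{Every $v\in V\setminus K$ satisfies $\sum_{u\in B_k(v)}\omega(v,u)\ge(2j+1)D$.}

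Apply Lemma \ref{lem:down} to $v$, with $C=V(Q)$ and $i=j$, to get a packing $S$. The $j+1$ balls $B_1(w)$ with $w\in S$ are disjoint subsets of $B_k(v)$. If $w\ne v$, then $w$ lies on $Q$ or $h(w)\le h(v)-3$, so $\omega(v,u)=2$ for all $u\in B_1(w)$. If $w=v$, then $\omega(v,u)\ge1$ for all $u\in B_1(w)$. This gives (4).

\bigskip

If $u,v\notin K$ are within distance $k$, then $\omega(v,u)+\omega(u,v)=2$, and this includes the case $u=v$. Using (3), (4) and (1), we conclude that
\begin{align*}
s_k(G)&=|K|^2+\sum_{v\notin K}\ \sum_{u\in B_k(v)}\omega(v,u)\\
&\ge|K|^2+(2j+1)D(n-|K|)\\
&\ge(2j+1)Dn-j(j+1)D^2,
\end{align*}
as required.
\quad\quad$\Box$

\section{The $3j$th Power}

In this section $k=3j$. Define the \emph{surplus} $\Gamma$ of $G$ by
\[s_k(G)=\left(2j+\tfrac13\right)Dn-\left(j^2+\tfrac j3\right)D^2+\Gamma D^2.\]
Theorem \ref{thm:zero} says that $\Gamma\ge\frac16$. We begin by showing that $\frac16$ cannot be increased, using what is essentially the example of \cite{DT,Po2}. For even $D$, take a chain of cliques $X_0,\ldots,X_{k+1}$ in which $|X_i|=1$ if $i\equiv2$ (mod 3) and $|X_i|=D/2$ otherwise. It has minimum degree $d$ and $n=(j+1)D+j$ vertices. Only the pairs between $X_0$ and $X_{k+1}$ are at distance more than $k$, so $s_k(G)=n^2-\frac12D^2$. As $D\to\infty$, the surplus tends to
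\[(j+1)^2-\tfrac12-\left(2j+\tfrac13\right)(j+1)+j^2+\tfrac j3=\tfrac16.\]

In the proof, the vertices are arranged in layers. Pairs from different layers account for the term $2jDn$, much as in Section 2. The further $\frac13Dn$ comes from pairs inside a layer, because a ball of radius $1$ meets at most three layers. Our first lemma makes this count precise. For $t>0$ let
\[\varphi(t)=\frac{(t-\frac13)^2}{t}=t-\frac23+\frac1{9t}.\]
This function is nonnegative, and it is increasing for $t\ge\frac13$. We write $t_+^2$ for $(\max\{t,0\})^2$.

\begin{lemma}\label{lem:layers}
Let $V$ be partitioned into a set $K$ and layers $L_1,\ldots,L_m$. Put $U=V\setminus K$ and $|K|=(j+\beta)D$, and suppose that
\begin{itemize}
\item[(i)] $K$ is a clique in $G^k$;
\item[(ii)] $|B_k(v)\cap(K\cup L_1\cup\cdots\cup L_{i-1})|\ge jD$ for all $1\le i\le m$ and $v\in L_i$;
\item[(iii)] there is a list of $N$ cliques of $G^k$, repetitions allowed, each contained in a single layer, such that every vertex of $U$ lies in at least $D$ of them.
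\end{itemize}
For $v\in L_i$ and $X\subseteq U$ define
\[\tau(v)=\frac{|B_k(v)\cap(K\cup L_1\cup\cdots\cup L_i)|}{D}-j,
\qquad \Phi(X)=\frac1D\sum_{u\in X}\varphi(\tau(u)).\]
Then the following hold.
\begin{itemize}
\item[(a)] $\displaystyle\Gamma\ge\beta^2-\frac\beta3+\frac{3|U|-N}{9D}+\Phi(U)$.
\item[(b)] Let $X\subseteq U$ have size at least $yD$. If $\tau(v)\ge y$ for all $v\in X$, and in particular if $X$ is a clique of $G^k$ contained in a single layer, then $\Phi(X)\ge(y-\frac13)_+^2$.
\end{itemize}
\end{lemma}

\noindent{\it Proof:} For $v\in L_i$, let $f(v)=|B_k(v)\cap L_i|$ and let $g(v)$ be the left side of (ii). Then $D\tau(v)=f(v)+g(v)-jD$, so (ii) gives
\[D\tau(v)\ge f(v)>0\qquad\text{and}\qquad 2g(v)+f(v)\ge2jD+D\tau(v).\]
If $X$ is a clique of $G^k$ in a single layer, it follows that $\tau(v)\ge|X|/D$ for all $v\in X$. Part (b) is trivial for $y\le\frac13$, and for $y>\frac13$ we have $\Phi(X)\ge y\varphi(y)=(y-\frac13)^2$.

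For each clique $X$ in the list we have $\sum_{v\in X}1/\tau(v)\le D$. Adding these $N$ inequalities and using (iii), we get $\sum_{v\in U}1/\tau(v)\le N$. Therefore
\[\sum_{v\in U}\tau(v)=D\Phi(U)+\frac23|U|-\frac19\sum_{v\in U}\frac1{\tau(v)}
\ge D\Phi(U)+\frac13|U|+\frac{3|U|-N}9.\]
By (i), this yields
\begin{align*}
s_k(G)&=|K|^2+\sum_{v\in U}(2g(v)+f(v))\\
&\ge|K|^2+\left(2j+\tfrac13\right)D(n-|K|)+\tfrac19D(3|U|-N)+D^2\Phi(U).
\end{align*}
Since $|K|^2-(2j+\frac13)D|K|=(\beta^2-\frac\beta3-j^2-\frac j3)D^2$, we obtain (a).
\quad\quad$\Box$

\bigskip

The choice of layers will depend on whether some ball of radius $k$ has fewer than $(j+1)D$ vertices. This threshold is taken from \cite{DT} (for $j=1$) and \cite{Po2}, where the centre of such a ball is called insufficient, and claim (1) below is in the spirit of the arguments there.

\begin{lemma}\label{lem:small}
If $n\ge(j+1)D$ and some vertex $r$ has $|B_k(r)|<(j+1)D$, then $\Gamma\ge\frac16$.
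\end{lemma}

\noindent{\it Proof:} As $B_k(r)\ne V$, we may fix a geodesic $r=x_0,x_1,\ldots,x_k$. There is no packing of size $j+1$ in $B_{k-1}(r)$. Consequently, if $S\subseteq B_{k-1}(r)$ is a packing of size $j$, then every vertex of $B_{k-1}(r)$ is within distance $2$ of $S$.

\step{1}{If $u\in B_{k-1}(r)$ and $v\in B_k(r)$, then $\dist(u,v)\le k$.}

If $\dist(r,v)=k$, take a geodesic $r=v_0,\ldots,v_k=v$. Then $u$ is within distance $2$ of one of $v_2,v_5,\ldots,v_{k-1}$, so $\dist(u,v)\le k$. Now let $v\in B_{k-1}(r)$. If $j=1$, taking $S=\{v\}$ shows that $\dist(u,v)\le2$, so let $j\ge2$. If both $u$ and $v$ lie in $B_2(x_{k-1})$, then $\dist(u,v)\le4\le k$. By symmetry we may therefore assume that $u\notin B_2(x_{k-1})$. Then $u\in B_2(x_a)$ for some $a\in\{2,5,\ldots,k-4\}$, while $v\in B_2(x_b)$ for some $b\in\{0,3,\ldots,k-3\}$. Since $|a-b|\le k-4$, the claim follows.

\bigskip

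The packing $\{x_0,x_3,\ldots,x_{k-3}\}$ shows that we can choose $K\subseteq B_{k-2}(r)$ with $|K|=jD$. Put $U=V\setminus K$ and $L_1=B_k(r)\setminus K$. For $i\ge2$ let $L_i$ consist of the vertices at distance $k+i-1$ from $r$, and let $L_m$ be the last nonempty layer. Note that $m\ge2$.

\step{2}{Conditions (i) and (ii) of Lemma \ref{lem:layers} hold.}

Condition (i), and condition (ii) for $v\in L_1$, follow from (1). If $v\in L_i$ with $i\ge2$, take the vertices at distance $2,5,\ldots,k-1$ from $v$ on a geodesic from $v$ to $r$. The $j$ balls of radius $1$ around them are disjoint, lie in $B_k(v)$, and consist of vertices closer to $r$ than $v$ is.

\step{3}{Condition (iii) holds with $N\le3|U|-|L_1|-|L_m|$.}

Let $W=B_{k-1}(r)\setminus K$, a subset of $L_1$. For $w\in U$, put $T_w=(B_1(w)\setminus K)\cup W$ if $w\in L_1\cup L_2$, and $T_w=B_1(w)$ otherwise. List the set $T_w\cap L_i$ for each pair $(w,i)$ for which it is nonempty. These sets are cliques in $G^k$, because $B_1(w)$ is one and, by (1), each vertex of $W$ is within distance $k$ of all of $L_1$. Every $w\in U$ contributes at most three sets to the list, and at most two if $w\in L_1\cup L_m$. This gives the bound on $N$.

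If $v\in U\setminus W$, then $\dist(r,v)\ge k$, so $B_1(v)\subseteq U$, and $v\in T_w$ for all $w\in B_1(v)$. If $v\in W$, then $v\in T_w$ for all $w\in B_1(x_k)$, since $B_1(x_k)\subseteq L_1\cup L_2$. Either way $v$ lies in at least $D$ sets of the list, which proves (3).

\bigskip

As $\beta=0$, Lemma \ref{lem:layers}(a) now gives
\[\Gamma\ge\frac{|L_1|+|L_m|}{9D}+\Phi(U).\]
Choose $z\in L_m$ and consider the following cliques of $G^k$:
\begin{align*}
A&=B_1(x_k)\cap L_1, & F&=B_1(x_k)\cap L_2,\\
A'&=B_1(z)\cap L_m, & F'&=B_1(z)\cap L_{m-1}.
\end{align*}
We have $|A|+|F|\ge D$ and $|A'|+|F'|\ge D$. If $m=2$, write $|A|=yD$. Then $|L_1|+|L_2|\ge D$, and Lemma \ref{lem:layers}(b), applied to $A$ and $F$, gives
\[\Gamma\ge\tfrac19+\left(y-\tfrac13\right)_+^2+\left(\tfrac23-y\right)_+^2\ge\tfrac19+\tfrac12\left(\tfrac13\right)^2=\tfrac16.\]
If $m\ge3$, write $\min\{|A|,|A'|\}=yD$. One of $F,F'$ has size at least $(1-y)D$, and this set, $A$ and $A'$ lie in three different layers. Hence
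\[\Gamma\ge\tfrac29y+2\left(y-\tfrac13\right)_+^2+\left(\tfrac23-y\right)_+^2.\]
The right side is a convex function of $y$, equal to $3(y-\frac{11}{27})^2+\frac{41}{243}$ on $[\frac13,\frac23]$. Since $\frac{11}{27}$ is interior to this interval, the minimum over all $y$ is $\frac{41}{243}>\frac16$.
\quad\quad$\Box$

\bigskip

We can now prove Theorem \ref{thm:zero}, which we restate in terms of the surplus.

\begin{theorem}
If $k=3j$ and $n\ge(j+1)D$, then $\Gamma\ge\frac16$.
\end{theorem}

\noindent{\it Proof:} If $G^k$ is complete and $n=(j+\alpha)D$, then $\alpha\ge1$ and $\Gamma=\alpha^2-\frac\alpha3\ge\frac23$. So we assume that $\diam(G)>k$. By Lemma \ref{lem:small} we may also assume that $|B_k(v)|\ge(j+1)D$ for every $v\in V$.

Fix a geodesic $x_0,\ldots,x_k$ and let $\rho=\lfloor k/2\rfloor$. Let $C=\{x_\rho,x_{k-\rho}\}$, which is a single vertex or a pair of adjacent vertices, and put $h(v)=\dist(v,C)$. Then $h(x_i)=\rho-\min\{i,k-i\}$. Define
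\[K=\{v\in V:h(v)\le\rho\},\qquad L_i=\{v\in V:h(v)=\rho+i\}\quad(i\ge0).\]
The set $L_0$ is part of $K$ and is not counted as a layer. Two vertices of $K$ are at distance at most $2\rho+(k-2\rho)=k$, so condition (i) of Lemma \ref{lem:layers} holds. In particular $U=V\setminus K$ is nonempty. Let $L_1,\ldots,L_m$ be the nonempty layers, and write
\[|K|=(j+\beta)D,\qquad|L_m|=\lambda D.\]

\step{1}{Condition (ii) of Lemma \ref{lem:layers} holds.}

Let $v\in U$. As $h(v)\ge\rho+1\ge2$, there is a vertex $u$ with $\dist(u,v)=2$ and $h(u)=h(v)-2$. Let $Q$ be the geodesic $x_1,\ldots,x_{k-1}$. It contains $C$ and has length $3j-2$, and all its vertices $w$ satisfy $h(w)\le\rho-1\le h(v)-2$. So Lemma \ref{lem:down}, with $i=j-1$, gives a packing $S\subseteq B_{k-3}(u)$ of size $j$ with $h(w)\le h(v)-2$ for all $w\in S$. The balls $B_1(w)$ with $w\in S$ are disjoint subsets of $B_k(v)$ on which $h$ is less than $h(v)$.

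\step{2}{$|L_0|\le(1+\beta)D$ and $|L_1|\ge(1-\beta)D$.}

The $j-1$ disjoint balls $B_1(x_2),B_1(x_5),\ldots,B_1(x_{k-4})$ lie in $K\setminus L_0$ (there are none if $j=1$). The $j+1$ disjoint balls $B_1(x_0),B_1(x_3),\ldots,B_1(x_k)$ lie in $K\cup L_1$.

\step{3}{Condition (iii) holds with $3|U|-N\ge(\lambda-2\beta)D$.}

List the set $B_1(w)\cap L_i$ for each $w\in V$ and $1\le i\le m$ for which it is nonempty. A vertex $v\in U$ lies in $|B_1(v)|\ge D$ of these cliques. Vertices of $K\setminus L_0$ contribute nothing to the list, and those of $L_0$ contribute at most one set each. A vertex of $L_i$ with $i\ge1$ contributes at most $|\{i-1,i,i+1\}\cap\{1,\ldots,m\}|$ sets. Thus $N\le|L_0|+3|U|-|L_1|-|L_m|$, also when $m=1$, and the claim follows from (2).

\step{4}{$\Phi(L_m)\ge\frac49\lambda$, and if $m\ge2$ then $\Phi(L_{m-1})\ge(\frac23-\lambda)_+^2$.}

Every ball of radius $k$ has at least $(j+1)D$ vertices. Hence $\tau(v)\ge1$ for $v\in L_m$, and the first bound follows from $\varphi(1)=\frac49$. If $m\ge2$, then for the same reason $\tau(v)\ge1-\lambda$ for $v\in L_{m-1}$. Moreover $|L_{m-1}|\ge(1-\lambda)D$, because $B_1(z)\subseteq L_{m-1}\cup L_m$ for any $z\in L_m$. Now apply Lemma \ref{lem:layers}(b).

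\bigskip

It remains to substitute (3) and (4) in Lemma \ref{lem:layers}(a). If $m=1$, then $\lambda\ge1-\beta$ by (2), and so
\[\Gamma\ge\beta^2-\tfrac59\beta+\tfrac59\lambda\ge\left(\beta-\tfrac59\right)^2+\tfrac{20}{81}>\tfrac16.\]
If $m\ge2$, put $y=\max\{\frac23-\lambda,0\}$. Then $\lambda\ge\frac23-y$, and so
\[\Gamma\ge\beta^2-\tfrac59\beta+\tfrac59\lambda+y^2\ge\left(\beta-\tfrac5{18}\right)^2+\left(y-\tfrac5{18}\right)^2+\tfrac{35}{162}>\tfrac16.\]
The theorem follows.
\quad\quad$\Box$

\section*{Appendix}

We verify the two statements about long chains made in the introduction. In a chain, the distance between vertices of different cliques is the difference between the positions of these cliques.

First let $k=3j+1$, $d\ge2$ and $n=mD$ with $m\ge j+2$. The chain displayed in the introduction has minimum degree $d$ and consists of $m$ blocks of $D$ vertices. For $1<i<m$, block $i$ has cliques of sizes $1,d-1,1$ in positions $3i-1,3i,3i+1$. Block $1$ has cliques of sizes $d,1$ in positions $3,4$, and block $m$ has cliques of sizes $1,d$ in positions $3m-1,3m$. The number of ordered pairs of vertices whose block numbers differ by at most $j$ is
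\[\Big(m+2\sum_{i=1}^j(m-i)\Big)D^2=(2j+1)Dn-j(j+1)D^2.\]
All of these pairs are within distance $k$, except for the first vertex of block $i$ and the last vertex of block $i+j$, where $2\le i\le m-j-1$. The only other pairs within distance $k$ consist of the last vertex of block $i$ and the first vertex of block $i+j+1$, where $1\le i\le m-j-1$. So $m-j-2$ unordered pairs are lost and $m-j-1$ are gained, and
\[s_k(G)=(2j+1)Dn-j(j+1)D^2+2.\]
Thus $G^k$ has one edge more than the bound of Theorem \ref{thm:one}.

Next let $k=3j$, let $D$ be a multiple of $3$, and take a chain of $\ell\ge k+2$ cliques, the two outer ones of size $\frac23D$ and the others of size $\frac13D$. Its minimum degree is $d$, and $n=\frac13(\ell+2)D$. There are $(2k+1)\ell-k(k+1)$ ordered pairs of positions which differ by at most $k$. Allowing for the doubled outer cliques, we get
\begin{align*}
s_k(G)&=\tfrac19D^2\big((2k+1)\ell-k(k+1)+4(k+1)+2\big)\\
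&=\left(2j+\tfrac13\right)Dn-\left(j^2+\tfrac j3-\tfrac49\right)D^2.
\end{align*}
Hence $a(G^k)$ exceeds the bound of Theorem \ref{thm:zero} by $(\frac49-\frac16)D^2/n=\frac5{18}D^2/n$.

\end{document}
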